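# Sharp regularity and long-time asymptotics of $N_\infty$-solitons for the modified Camassa–Holm equation with linear dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study limits of $N$-soliton solutions of the modified Camassa–Holm equation with linear dispersion. These limits are defined parametrically and need not be functions of $x$. We show that: i) a positive spectral measure gives a global classical solution if and only if its wavenumbers are at most $1/\sqrt2$, the single soliton at $1/\sqrt2$ being excluded; ii) for any mixture of solitons, antisolitons and breathers, the optimal bound on $\arctan m$ is an explicit sum of spectral angles; iii) the line gas of Weng and Yan has infinitely many folds at every time; and iv) both that gas and the classical one-band gases have explicit elliptic asymptotics at large distance and at large time, with all sign conditions proved.

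*MSC:* 35Q15; 35Q51; 37K40; 35B40

*Keywords:* Modified Camassa–Holm equation; Soliton gas; Maximum principle; Riemann–Hilbert problem

## 1 Introduction

This paper concerns the modified Camassa–Holm (mCH) equation with linear dispersion,
$$m_t+\big(m(u^2-u_x^2)\big)_x+2u_x=0,\qquad m=u-u_{xx}.\tag{1.1}$$
Its solitons are found in a reciprocal variable $y$, as curves $(x(y,t),u(y,t))$. Such a curve gives a classical solution only if $x_y>0$. Matsuno [12] constructed the $N$-soliton curves and showed that one soliton is smooth exactly when its wavenumber is below $1/\sqrt2$. He discussed two-soliton and breather examples, and noted the difficulty of expressing $x_y>0$ through the spectral parameters for general $N$.

Soliton gases go back to Zakharov [17]. Their Riemann–Hilbert (RH) analysis, based on the method of [7], was developed for KdV and mKdV by Girotti et al. [9, 10]. It has been extended to the Camassa–Holm equation [8, 16] and the short-pulse equation [18].

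For (1.1), Weng and Yan [14] studied the limit $N\to\infty$ with eigenvalues in quadrature, line and elliptic domains, following the shielding idea of [1]. Their Theorem 5.1 describes the line gas at $t=0$ as $y\to-\infty$ through a four-band theta-function parametrix. It depends on two sign inequalities that they checked only numerically, and the invertibility of $y\mapsto x$ is not examined. Dai and Sheng [5] recently obtained Fredholm determinant formulas for mCH gases and suggested their asymptotic analysis.

Our main results are the following.

1) For a positive spectral measure with largest wavenumber $\sin\beta$, we prove $0<\theta\le2\beta$, where $m=\tan\theta$ and $x_y=\cos\theta$. The bound does not depend on $N$. It gives a necessary and sufficient condition for global regularity (Theorem 4.1). The line gas of [14] violates this condition and is multivalued at every time.

2) We find the exact supremum of $|\theta|$ for any number of solitons of either sign and any number of breathers (Theorem 5.1). This determines the spectra and signs for which all of Matsuno's solutions are smooth. It also applies to the quadrature-domain limits of [14].

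3) For one band, we obtain unconditional asymptotics in Jacobi elliptic functions (Theorem 6.1). They hold as $y\to-\infty$ for every $t$. For all globally classical bands, and for the bands of [14], they also hold as $t\to+\infty$ in three sectors. As a consequence, some gases start smooth and break in finite time.

Section 2 recalls the $N$-soliton problem, and Section 3 constructs its limits. Sections 4, 5 and 6 prove the three results in order. Section 7 discusses what remains open.

## 2 Preliminaries

### 2.1 Parametric solutions

As in [12], a *parametric solution* consists of smooth real functions $x,u,v,\theta$ of $(y,t)\in\mathbb R^2$ such that
$$x_y=\cos\theta,\quad x_t=u^2-v^2,\quad \theta_t=-2v,\quad (u\pm v)_y=\pm(u\pm v)\cos\theta\mp\sin\theta.\tag{2.1}$$
Where $\cos\theta\ne0$, we can use $x$ as a coordinate, and then $u_x=v$ and $m=\tan\theta$. The equation $\theta_t=-2v$ becomes $m_t+(u^2-u_x^2)m_x=-2u_x(1+m^2)$. This is (1.1), because $(u^2-u_x^2)_x=2mu_x$.

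The solution is *classical at time $t$* if $x(\cdot,t)$ is a diffeomorphism of $\mathbb R$. It is *globally classical* if this holds for all $t\in\mathbb R$. A *fold* is a point where $x_y$ changes sign.

### 2.2 The basic Riemann–Hilbert problem

Put
$$\zeta(z)=\frac{z-z^{-1}}{2i},\quad \lambda(z)=\frac{z+z^{-1}}2,\quad c(k)=\frac2{1-k^2},\quad V(k)=k\,(y-c(k)t).$$
Then $\zeta^2+\lambda^2=1$. The upper unit semicircle corresponds to $0<\zeta\le1$, and the positive imaginary axis to $\zeta\ge1$.

A complex measure $\mu$ is *admissible* if it has compact support in $\{\operatorname{Re}k>0\}\setminus\{1\}$ and $\mu(\bar S)=\overline{\mu(S)}$ for Borel sets $S$. We write $\nu=e^{-V}\mu$ and $F^*(\zeta)=\overline{F(\bar\zeta)}$.

An $N$-soliton solution corresponds to a finite atomic measure $\mu=\sum_{j=1}^N\gamma_j\delta_{k_j}$, with distinct $k_j=\zeta(z_j)$ and $\operatorname{Im}z_j>0$. Set $\nu_j=\gamma_je^{-V(k_j)}$.

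**RH Problem 1.** Find a rational function $f(z)$ such that:

- $f(\infty)=1$, and its poles are simple and lie among the points $z_j,\,-1/z_j$;
- $\operatorname{Res}_{z=p}f=-ip\,\nu_jf(-p)$ for $p\in\{z_j,-1/z_j\}$.

The column sums of the reflectionless matrix in [14, RH Problem 1] are $f(z)$ and $f(-z)$, with norming constants $c_j=-iz_j\gamma_j$. The reconstruction formula of [14] reads
$$x=y-\ln\frac{f(-i)}{f(i)},\qquad u=-\frac{d}{dz}\ln\big(f(z)f(-z)\big)\Big|_{z=i}.\tag{2.2}$$

## 3 The modified Riemann–Hilbert problem

For a measure $\eta$ with compact support in $\operatorname{Re}k>0$, let $H_\eta$ be the operator on $L^2(0,\infty)$ with kernel $\int e^{-k(s+s')}d\eta(k)$. The integrand is a rank-one operator, continuous in $k$ in trace norm. So $H_\eta$ is trace class, and weak convergence of measures on a fixed compact set implies trace-norm convergence.

Set $\tau[\eta]=\det(I+iH_\eta)$. If $\eta$ is admissible, $H_\eta$ is self-adjoint. Then $|\tau[\eta]|\ge1$, and $\psi[\eta]=\operatorname{tr}\arctan H_\eta$ is a continuous argument of $\tau[\eta]$.

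For $\eta=\sum\gamma_j\delta_{k_j}$, put $C=(1/(k_j+k_l))$, $\Gamma=\operatorname{diag}(\gamma_j)$ and $\Lambda=\operatorname{diag}(k_j)$. Then
$$\tau[\eta]=\det(I+iC\Gamma),\qquad \Lambda C+C\Lambda=\mathbf 1\mathbf 1^T.\tag{3.1}$$

**Lemma 3.1.** For admissible $\eta$, the equation
$$F(\zeta)=1-i\int\frac{F(k)\,d\eta(k)}{\zeta+k}\tag{3.2}$$
has the unique solution $F_\eta(\zeta)=\tau\big[\tfrac{\zeta-k}{\zeta+k}\eta\big]/\tau[\eta]$.

*Proof.* If $F$ solves the homogeneous equation, then $\chi(s)=\int e^{-ks}F\,d\eta$ satisfies $(I+iH_\eta)\chi=0$. Hence $\chi=0$ and $F=0$.

In the atomic case, (3.1) gives $(\zeta+\Lambda)^{-1}C(\zeta-\Lambda)=C-(\zeta+\Lambda)^{-1}\mathbf 1\mathbf 1^T$. By the rank-one determinant formula, the stated ratio is
$$1-i\mathbf 1^T(\zeta+\Lambda)^{-1}\Gamma(I+iC\Gamma)^{-1}\mathbf 1,$$
which solves (3.2). The general case follows by weak approximation. ∎

For admissible $\mu$, let $\tau_\pm,\psi_\pm,F_\pm$ correspond to $\eta=(1\pm k)\nu$, and put $G=\tau_+/\tau_-$. Define
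$$x=y+2\ln|G|,\qquad \theta=2(\psi_+-\psi_-),\qquad u\pm v=2\,\partial_t\psi_\mp.\tag{3.3}$$
This is a Fredholm form of Matsuno's formula; compare [5, 10]. The functions $x-y,\ x_t,\ \theta,\ u,\ v$ all tend to $0$ as $y\to+\infty$.

At $\zeta=\pm1$ we have $\partial_\zeta\ln\frac{\zeta-k}{\zeta+k}=-\partial_tV$. Lemma 3.1 therefore gives
$$F_\pm(\pm1)=G^{\mp1},\qquad u\pm v=2\operatorname{Im}\frac{F_\pm'(\pm1)}{F_\pm(\pm1)}.\tag{3.4}$$

**RH Problem 2** (integral form). Find functions $P,Q$ and a constant $p_0$ such that
$$P(\zeta)=p_0-\int\frac{(1-k^2)Q(k)}{\zeta+k}\,d\nu,\qquad Q(\zeta)=\int\frac{P(k)}{\zeta+k}\,d\nu.\tag{3.5}$$
We write $q_0=\int P\,d\nu$.

**Lemma 3.2.** The solution space is one-dimensional. It is spanned by a solution with $P=P^*$, $Q=Q^*$, $p_0=\cos\frac\theta2$ and $q_0=\sin\frac\theta2$. This solution satisfies
$$P-i(1\mp\zeta)Q=e^{\pm i\theta/2}F_\pm,\qquad P(\pm1)=|G|^{\mp1},\qquad u\pm v=\pm\frac{2Q(\pm1)}{P(\pm1)}.\tag{3.6}$$

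*Proof.* Use $\frac{1\pm k}{\zeta+k}=\frac{1\mp\zeta}{\zeta+k}\pm1$ and the uniqueness in Lemma 3.1. They show that every solution obeys
$$P-i(1\mp\zeta)Q=(p_0\pm iq_0)F_\pm.$$
The solution space is invariant under $*$, so it is spanned by real solutions. For a real solution, $P(1)=(p_0+iq_0)/G$ is real. Hence $p_0+iq_0$ is a real multiple of $e^{i\theta/2}$, and this multiple determines $P$ and $Q$.

For existence, write $e^{i\theta/2}F_+=P-i(1-\zeta)Q$ with $P=P^*$ and $Q=Q^*$. The function $Q$ is regular at $1$, because $e^{i\theta/2}F_+(1)$ is real. The real part of (3.2) is the first equation of (3.5). The imaginary part gives $q_0=\sin\frac\theta2$ at $\zeta=1$, and then the second equation. The rest of (3.6) follows from (3.4). ∎

From now on $(P,Q)$ denotes this normalized solution.

**Proposition 3.1.** For finite atomic $\mu$, RH Problem 1 has the unique solution
$$f(z)=e^{i\theta/2}\big(P(-\zeta)+\lambda Q(-\zeta)\big),\qquad\text{and}\quad f(0)=e^{i\theta}.\tag{3.7}$$
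Formulas (2.2) and (3.3) agree, and they give a parametric solution.

*Proof.* Split a candidate $f$ into even and odd parts under $z\mapsto-1/z$. This writes it as $\hat P(-\zeta)+\lambda\hat Q(-\zeta)$, where $\hat P,\hat Q$ are rational with at most simple poles at the points $-k_j$. At infinity $\hat P$ is bounded and $\hat Q$ vanishes. Since $d\zeta/dz=\lambda/(iz)$, the residue conditions become
$$\operatorname{Res}_{-k_j}\hat P=-\nu_j(1-k_j^2)\hat Q(k_j),\qquad \operatorname{Res}_{-k_j}\hat Q=\nu_j\hat P(k_j).\tag{3.8}$$
These are equivalent to (3.5). Moreover, $f(\infty)=\hat p_0-i\hat q_0$ and $f(0)=\hat p_0+i\hat q_0$. This proves (3.7). At $z=i$ we have $\zeta=1$, $\zeta'=0$, $\lambda=0$ and $\lambda'=1$, so (3.6) identifies (2.2) with (3.3).

Each of the three terms in
$$\Big(\partial_y-\frac\zeta2\Big)(P,Q)+\frac{\cos\theta}2\,(\zeta P,-\zeta Q)+\frac{\sin\theta}2\,\big((\zeta^2-1)Q,\,P\big)$$
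satisfies (3.8). By the values of $p_0$ and $q_0$, the first component of the sum is bounded at infinity and the second vanishes there. So the sum equals $d_0(P,Q)$ for some scalar $d_0(y,t)$. At $\zeta=\pm1$ this says
$$P_y=\Big(d_0\pm\frac{1-\cos\theta}2\Big)P,\qquad Q_y=\Big(d_0\pm\frac{1+\cos\theta}2\Big)Q-\frac{\sin\theta}2P.$$
With (3.6), these are the $y$-equations of (2.1).

The equation $\theta_t=-2v$ holds by definition. Finally, $x_t$ and $u^2-v^2$ both have $y$-derivative $2v\sin\theta$ and vanish at $y=+\infty$, so they are equal. ∎

**Theorem 3.1.** For every admissible $\mu$, (3.3) is a real-analytic parametric solution. Suppose that admissible measures $\mu_N$ converge weakly to $\mu$ on a fixed compact subset of $\{\operatorname{Re}k>0\}\setminus\{1\}$. Then the parametric solutions converge in $C^\infty_{\rm loc}(\mathbb R^2)$. If they and their limit are globally classical, then $u_N(x,t)\to u(x,t)$ in $C^\infty_{\rm loc}$ as well.

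*Proof.* The determinants $\tau_\pm$ are entire in $(y,t)$ and converge locally uniformly on $\mathbb C^2$. On $\mathbb R^2$ they have modulus at least $1$, so (3.3) converges with all derivatives. Atomic approximations then give (2.1) for $\mu$. The last statement follows from the inverse function theorem and monotonicity in $y$. ∎

## 4 $N_\infty$-soliton regularity: positive measures

In this section we assume:

- $\mu$ is a nonzero positive measure with compact support in $(0,\infty)\setminus\{1\}$;
- $b=\max\operatorname{supp}\mu$, and $\beta=\arcsin b$ when $b<1$.

**Lemma 4.1** (maximum principle). If $b<1$, then on $\mathbb R^2$
$$0<\theta\le2\beta,\qquad |v|\le u\le\frac{\sin\theta}{\cos^2\beta}.$$
The equality $\theta=2\beta$ can occur only if $\mu$ is a point mass.

*Proof.* Multiply the first equation of (3.5) by $P$, integrate, and use the second equation:
$$p_0q_0=\int\big(P^2+(1-k^2)Q^2\big)\,d\nu>0.$$
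The inequality is strict, since otherwise (3.5) would give $p_0=q_0=0$. Thus $\sin\theta>0$. As $\theta\to0$ at $y=+\infty$, we get $0<\theta<\pi$.

Next, insert $1=\frac k{k+k'}+\frac{k'}{k+k'}$ into $q_0^2=\iint P(k)P(k')\,d\nu\,d\nu$. This gives
$$q_0^2=2\int kPQ\,d\nu\le\int\frac k{\sqrt{1-k^2}}\big(P^2+(1-k^2)Q^2\big)\,d\nu\le p_0q_0\tan\beta.\tag{4.1}$$
Hence $\tan\frac\theta2\le\tan\beta$.

Equality forces $P=Q=0$ $\nu$-almost everywhere on $k<b$. Then $Q(\zeta)=q_0/(\zeta+b)$, which has no zeros, so $\nu$ is concentrated at $b$.

To bound $u$, expand Lemma 3.1 at $\zeta=\infty$. This gives $-2\partial_y\psi_\pm=\operatorname{Re}\int(1\pm k)F_\pm\,d\nu$. By (3.6),
$$-2\partial_y(\psi_++\psi_-)=2p_0q_0=\sin\theta.$$
By the min–max principle, $\psi[\eta]$ increases with the positive measure $\eta$. Since $\partial_t\nu\ge0$ and $(\partial_t+c(b)\partial_y)\nu\le0$, we obtain $0\le\partial_t\psi_\pm\le-c(b)\partial_y\psi_\pm$. The bounds on $u$ and $v$ now follow from (3.3). ∎

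The next lemma is a simple form of Khruslov's observation [11] that solitons emerge at the front of a non-decaying solution. The function $c$ is injective on $(0,\infty)\setminus\{1\}$. Let $k_\pm$ be the point of $\operatorname{supp}\mu$ where $\pm c$ is largest.

**Lemma 4.2.** For each $\gamma>0$ there is a curve $y(t)$ along which $\nu\to\gamma\delta_{k_\pm}$ weakly as $t\to\pm\infty$.

*Proof.* Choose $y(t)$ so that $\nu$ has total mass $\gamma$. Let $t\to+\infty$. Then $\liminf y/t\ge c(k_+)$, since otherwise the mass near $k_+$ would be unbounded. So $e^{-V}\to0$ uniformly on the support outside any neighbourhood of $k_+$. The case $t\to-\infty$ is the same with $-c$ in place of $c$. ∎

**Theorem 4.1.**

(i) The solution is globally classical if and only if $b\le1/\sqrt2$ and $\mu$ is not a point mass at $1/\sqrt2$. In that case
$$0<m\le\tan2\beta,\qquad |u_x|\le u\le2\tan\beta,$$
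with $\tan\frac\pi2=\infty$. As $t\to+\infty$, $\sup_xm\to\tan2\beta$ and $\sup_xu\to2\tan\beta$.

(ii) If $1/\sqrt2<b<1$, there is a fold at every sufficiently large time.

(iii) If $\operatorname{supp}\mu\subset(1,\infty)$, there are exactly $2\,\#\operatorname{supp}\mu$ folds at every time.

*Proof.* For $\nu=\gamma\delta_k$,
$$\theta=2\arctan\frac{\gamma(1+k)}{2k}-2\arctan\frac{\gamma(1-k)}{2k}.$$
If $k=\sin\beta$ and $\gamma=2\tan\beta$, then $\theta=2\beta$ and $u=2\tan\beta$. If $k>1$, then $\theta$ takes every value in $(0,2\pi)$ as $\gamma$ varies.

When $b<1$ we have $k_+=b$, and when $b>1$ we have $k_->1$. Lemma 4.2 and Theorem 3.1 therefore prove (ii) and the necessity in (i). They also show that the bounds in (i) are approached.

Conversely, under the condition in (i), Lemma 4.1 gives $0<\theta<\pi/2$ and the stated bounds. It remains to show that $x\to-\infty$ as $y\to-\infty$. If not, $\cos\theta$ is integrable near $-\infty$. Then
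$$v_y=u\cos\theta-\sin\theta\le3\cos\theta-1$$
contradicts $|v|\le2$.

In case (iii), $\theta=2\psi[(k+1)\nu]+2\psi[(k-1)\nu]$. Both operators are nonnegative and have rank $\#\operatorname{supp}\mu$. Each nonzero eigenvalue increases strictly from $0$ to $\infty$ as $y$ decreases. Hence $\theta$ takes each value in $(0,2\pi\,\#\operatorname{supp}\mu)$ exactly once. ∎

The line gas of [14] has $z=is$ with $s>1$, so $k=(s+s^{-1})/2>1$. Its weights $\gamma_j=c_j/s_j$ have one sign, which we may take positive by the symmetry $u\mapsto-u$. It therefore has infinitely many folds at every time.

## 5 $N_\infty$-soliton regularity: sign changes and the quadrature domain

We now assume that the admissible measure $\mu$ has two parts, either of which may be absent.

- The real part is carried by disjoint intervals $I_1>\dots>I_n$ in $(0,1)$. It is nonzero and of one sign on each, and the signs alternate. Put $\beta_l=\arcsin\max\operatorname{supp}(\mu|_{I_l})$.
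- The non-real part has finitely many atoms (breathers). They lie at $\zeta(w_j)$ and $\overline{\zeta(w_j)}$, where $|w_j|>1$ and $0<\arg w_j<\pi/2$.

Note that $\arg w_j=\operatorname{Re}\arcsin\zeta(w_j)$. Define
$$\Theta(\mu)=\sum_l\beta_l+2\sum_j\arg w_j.$$

We maximize $|\theta|$ through its critical points. This strategy was used for finite-gap amplitudes by Bertola–Tovbis [2] and Wright [15]. Signed sums of amplitudes also occur in the focusing of mKdV solitons and breathers [13].

**Lemma 5.1.** Let $\mu$ be finite atomic, and regard $\theta(0,0)$ as a function of the nonzero weights $\gamma_j$. Its critical points are exactly
$$\gamma_j=2\tan\omega_j\prod_{l\ne j}\frac{k_j+k_l}{k_j-k_l},\qquad \omega_j=\varepsilon_j\arcsin k_j,\tag{5.1}$$
where $\varepsilon_j=\pm1$ and conjugate nodes have equal $\varepsilon_j$. At such a point, $\theta=2\sum_j\omega_j$.

*Proof.* Put $L_\pm=\Gamma^{-1}+iC(I\pm\Lambda)$. Then
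$$G=\frac{\det L_+}{\det L_-},\qquad L_+-L_-^T=i\mathbf 1\mathbf 1^T,\qquad (L_\pm^{-1}\mathbf 1)_j=\gamma_jF_\pm(k_j).$$
It follows that
$$\partial_{\gamma_j}\ln G=\gamma_j^{-2}\big(L_-^{-T}-L_+^{-1}\big)_{jj}=iF_+(k_j)F_-(k_j).$$
Locally, $\theta$ extends holomorphically in the weights as $-i\ln(G(\gamma)/G(-\gamma))$. By (3.6),
$$\partial_{\gamma_j}\theta=(F_+F_-+F_+^*F_-^*)(k_j)=2\big(P(k_j)^2-(1-k_j^2)Q(k_j)^2\big).$$

By (3.7), this vanishes exactly when $f(-p_j)=0$ for some $p_j\in\{z_j,-1/z_j\}$. We can write $p_j=\varepsilon_je^{i\omega_j}$. Since $P$ and $Q$ are real, conjugate nodes can be given equal signs. At a critical point $f$ then has no pole at any $p_j$, so
$$f(z)=\prod_j\frac{z+p_j}{z+1/p_j}.$$
This product satisfies the residue condition at $-1/p_j$ if and only if
$$\gamma_j=\frac{2k_j}{\lambda(p_j)}\prod_{l\ne j}\frac{(p_j+p_l)(p_jp_l-1)}{(p_j-p_l)(p_jp_l+1)},$$
which is (5.1). Uniqueness in RH Problem 1 gives the converse.

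From $f(0)=e^{i\theta}$ we get $\theta-2\sum\omega_j\in2\pi\mathbb Z$. Replace each $k_j$ by $sk_j$ in (5.1), with $0<s\le1$. This difference is continuous in $s$, hence constant. As $s\to0$, the two matrices $C\Gamma(I\pm\Lambda)$ have a common finite limit. So $\theta\to0$, and the constant is zero. ∎

**Theorem 5.1.** We have $|\theta|\le2\Theta(\mu)$ on $\mathbb R^2$. Moreover, $2\Theta(\mu)$ is the supremum of $|\theta|$ over all admissible measures $\phi\mu$, where $\phi$ is bounded, nowhere zero, and positive on $(0,1)$. In particular:

(i) If $\Theta(\mu)<\pi/4$, the solution is globally classical and $|m|\le\tan2\Theta(\mu)$.

(ii) If $\Theta(\mu)>\pi/4$, some $\phi\mu$ gives a fold.

(iii) If $\Theta(\mu)=\pi/4$ and $\mu$ is finite atomic, all $\phi\mu$ are globally classical if and only if some $I_l$ contains at least two atoms.

*Proof.* Changing $(y,t)$ multiplies $\mu$ by a permitted $\phi$, so take $y=t=0$. First let $\mu$ be finite atomic. We argue by induction on the number of nodes.

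At a critical point, order the real nodes as $k_1>k_2>\cdots$. Conjugate pairs contribute positive factors to (5.1), so $\operatorname{sgn}\gamma_j=(-1)^{j-1}\varepsilon_j$. Thus the $\varepsilon_j$ alternate within each $I_l$. The nodes in $I_l$ contribute at most $\beta_l$ in modulus to $\sum\omega_j$, and strictly less if there are at least two of them. A conjugate pair contributes $\pm2\arg w_j$. So all critical values satisfy $|\theta|\le2\Theta$.

Now take a maximizing sequence for $|\theta|$, with the given signs, along which each weight converges in $\mathbb C\cup\{\infty\}$. If all limits are finite and nonzero, the limit is a critical point and we are done. Otherwise let $J$ index the infinite limits, and use Cauchy's expansion
$$\tau[\mu]=\sum_S\ \prod_{j\in S}\frac{i\gamma_j}{2k_j}\prod_{j<l,\ j,l\in S}\Big(\frac{k_j-k_l}{k_j+k_l}\Big)^2.$$
Let $\mu'$ be carried by the nodes with finite nonzero limits, with weights
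$$(\lim\gamma_l)\prod_{j\in J}\Big(\frac{k_l-k_j}{k_l+k_j}\Big)^2.$$
Then, uniformly for $0\le s\le1$,
$$\frac{\tau[(1+sk)\mu]}{\tau[(1-sk)\mu]}\longrightarrow\prod_{j\in J}\frac{1+sk_j}{1-sk_j}\cdot\frac{\tau[(1+sk)\mu']}{\tau[(1-sk)\mu']}.$$
The prefactor is positive, and $\theta/2$ is the increment of the argument of the left side over $0\le s\le1$. So $\theta$ converges to the angle of $\mu'$. This measure has fewer nodes and unchanged signs, so $\Theta(\mu')\le\Theta(\mu)$. The induction is complete. For general $\mu$, approximate it by atoms in each $I_l$ and use Theorem 3.1.

For sharpness, keep the non-real nodes. In each $I_l$ choose one point of $\operatorname{supp}(\mu|_{I_l})$ near $\sin\beta_l$. Take all $\varepsilon_j$ equal. The real weights in (5.1) then alternate in sign, and we choose the common $\varepsilon_j$ to match the signs of $\mu$. This atomic measure is a weak limit of measures $\phi\mu$, and its $|\theta|$ is arbitrarily close to $2\Theta(\mu)$. This proves (i) and (ii).

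For finite atomic $\mu$, the supremum can be attained only at a critical point. By the above, this happens exactly when every $I_l$ has one atom, which gives (iii). ∎

In [14, Section 4], the limit for a quadrature domain has finitely many eigenvalues $w_j$. It is therefore globally classical whenever $\sum_j\arg w_j<\pi/8$. For a disk with centre $w_1$ and a nonzero limit, $\arg w_1<\pi/8$ is also necessary. Indeed, $c(k_1)$ is not real, so $\gamma_1e^{-V(k_1)}$ takes every nonzero value as $(y,t)$ varies.

## 6 $N_\infty$-soliton asymptotics: the line domain

In this section we assume:

- $d\mu=r(k)\,dk$ on $[a,b]$, where $r$ is positive on $[a,b]$ and analytic near it;
- either $0<a<b<1$, and then $\epsilon=1$, or $1<a<b$, and then $\epsilon=-1$.

The case $\epsilon=-1$ is that of [14]. We follow the steepest descent scheme of [9, 10]. Working in $\zeta$ rather than $z$ leaves two bands instead of four.

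For $a\le\alpha<b$, put $A=\alpha^2$ and $B=b^2$. Let $R(\zeta)=\sqrt{(\zeta^2-A)(\zeta^2-B)}$ be cut along $\pm[\alpha,b]$, with $R\sim\zeta^2$ at infinity. Define
$$K=\int_0^\alpha\frac{dk}{|R|},\quad K_1=\int_\alpha^b\frac{dk}{|R|},\quad h=\frac{\pi K}{K_1},\quad \langle\chi\rangle=\frac1{K_1}\int_\alpha^b\frac{\chi\,dk}{|R|},$$
$$c_0=\frac2{R(1)}=\frac{2\epsilon}{\sqrt{(1-A)(1-B)}},\qquad \xi(\alpha)=c_0-\frac{K\dot c_0}{\dot K},$$
where a dot means $d/dA$. In both cases $\dot c_0=c_0/(2(1-A))>0$.

**Lemma 6.1.** If $b\le\sqrt3/2$ or $a>1$, then $\dot\xi>0$. Also $\xi<c_0$, and $\xi\to c(b)$ as $\alpha\to b$.

*Proof.* Write $K=\int_0^{\pi/2}\Delta^{-1}d\varphi$, with $\Delta^2=B-A\sin^2\varphi$. Then $\dot K>0$, and $K/\dot K\to0$ as $A\to B$. This gives the last two claims. Differentiating,
$$\dot\xi=\frac{K\dot c_0}{\dot K}\Big(\frac{\ddot K}{\dot K}-\frac3{2(1-A)}\Big),\qquad \frac{\ddot K}{\dot K}=\frac32\,\mathbb E\,\frac{\sin^2\varphi}{B-A\sin^2\varphi},$$
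where $\mathbb E$ is the average with weight $\Delta^{-3}\sin^2\varphi$. For $A>1$ positivity is immediate.

Let $B\le3/4$. Since $\Delta^{-3}$ increases with $\varphi$,
$$\mathbb E\sin^2\varphi>\frac{\int\sin^4\varphi\,d\varphi}{\int\sin^2\varphi\,d\varphi}=\frac34\ge B.$$
The function $s/(B-As)$ is increasing and convex on $[0,1]$, and equals $1/(1-A)$ at $s=B$. Jensen's inequality now gives $\dot\xi>0$. ∎

Fix $\delta>0$ and let $\rho=|y|+|t|\to\infty$ in one of three regions:

- **(I)** $|t|\le1/\delta$ and $y\to-\infty$, with $\alpha=a$;
- **(II)** $t\ge0$ and $y\le\xi(a)t-\delta\rho$, with $\alpha=a$;
- **(III)** $t>0$ and $\xi(a)+\delta\le y/t\le c(b)-\delta$, with $\alpha$ defined by $\xi(\alpha)=y/t$.

In (II) and (III) we assume $b\le\sqrt3/2$ or $a>1$.

Let $W$ be either of the weights $W_\pm=2\pi|1\pm k|\,re^{-V}$, continued analytically from $[a,b]$. Write $W=W_0e^{-V}$. In region (I) we absorb the bounded $t$-dependent factor into $W_0$, and so take $t=0$ in $V$. Let $F=F_\eta$ with $d\eta=W\,dk/2\pi$, and set
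$$M(\zeta)=\frac12\begin{pmatrix}1&1\\1&-1\end{pmatrix}\begin{pmatrix}F(\zeta)&F(-\zeta)\\F^*(\zeta)&-F^*(-\zeta)\end{pmatrix}.\tag{6.1}$$
Let $\sigma_1,\sigma_3$ be the Pauli matrices, and orient real intervals to the right. By (3.2) and the Plemelj formula, $M$ solves the following problem.

**RH Problem 3.**

- $M$ is analytic off $\pm[a,b]$, with at most logarithmic singularities at the endpoints.
- $M_+=M_-\begin{pmatrix}1&W\\0&1\end{pmatrix}$ on $(a,b)$, and $M(-\zeta)=\sigma_1M(\zeta)\sigma_1$.
- $M(\infty)=I$.

To build the $g$-function, define
$$\mathcal C[\chi](\zeta)=\frac{\zeta R(\zeta)}\pi\int_\alpha^b\frac{(\chi-\langle\chi\rangle)\,dk}{|R|\,(\zeta^2-k^2)},\quad \ell(\zeta)=\Big\langle\ln\frac{\zeta+k}{\zeta-k}\Big\rangle,\quad \omega(k)=\frac1{K_1}\int_k^b\frac{dk'}{|R|}.$$
For smooth $\chi$, the functions $\mathcal C[\chi]$ and $\ell$ are odd, bounded and zero at infinity. Direct integration gives $\ell'=-\pi/(K_1R)$. On $(\alpha,b)$,
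$$\mathcal C[\chi]_++\mathcal C[\chi]_-=\chi-\langle\chi\rangle,\qquad \ell_\pm=h\mp i\pi\omega.$$
On $(-\alpha,\alpha)$, $\mathcal C[\chi]$ has no jump and $\ell_\pm=\operatorname{Re}\ell\mp i\pi$. Put
$$g=\mathcal C[V]+\frac{\langle V\rangle}{2h}\,\ell,\qquad \Phi=2g-V,\qquad T=R\,\Phi'.$$
Then $\Phi_++\Phi_-=0$ on $(\alpha,b)$, and $\operatorname{Re}\Phi$ vanishes at $0$ and on $[\alpha,b]$.

**Lemma 6.2.** In (I) and (II), $T>0$ on $[a,b]$. In (III), $T>0$ on $(\alpha,b]$, $T$ has a simple zero at $\alpha$, and $\operatorname{Re}\Phi<0$ on $[a,\alpha)$.

*Proof.* Choose $d\in(0,A)$ so that $\Pi'=(\zeta^2-d)/R$ has integral zero over $(0,\alpha)$. Since $R<0$ there, $\Pi(k)=\int_0^k\Pi'$ is positive on $(0,\alpha)$. We claim that
$$\Phi'=(c_0t-y)\,\Pi'+c_0t\Big(\frac{\zeta R}{1-\zeta^2}\Big)'.\tag{6.2}$$
Both sides are even and change sign across the cuts. They have the same principal parts at $\pm1$, and both tend to $-y$ at infinity. Their difference is thus a constant multiple of $1/R$. Its integral over $(0,\alpha)$ is zero, which proves (6.2).

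Integrate the identity
$$\frac d{d\varphi}\frac{\sin\varphi\cos\varphi}\Delta=\frac{\cos^2\varphi}\Delta-(B-A)\frac{\sin^2\varphi}{\Delta^3}$$
over $(0,\pi/2)$. This gives $(A-d)K=2A(B-A)\dot K$. Hence (6.2) yields
$$T(\alpha)=(A-d)(\xi t-y),\qquad T(b)=(c_0t-y)(B-d)+\frac{c_0t\,B(B-A)}{1-B}.$$

Fix $t>0$ and let $\alpha$ vary with $y$ according to $y=t\xi(\alpha)$. Then $T(\alpha)=0$ and $T(b)>0$. We differentiate along this family, as is done for equilibrium measures in [3].

Write $T=(\zeta^2-A)T_1$. The function $R\,\partial_y\Phi'$ is even and rational. It has no finite poles, because $\partial_yV'=1$, and it behaves like $-\zeta^2$ at infinity. Also $\int_0^\alpha\partial_y\Phi'\,d\zeta=0$, because $\operatorname{Re}\Phi(0)=\operatorname{Re}\Phi(\alpha)=\Phi'(\alpha)=0$. Therefore
$$\partial_y\Phi'=-\Pi'.\tag{6.3}$$
Multiplying by $R$ and setting $\zeta=\alpha$ gives $T_1(\alpha)\,\partial_yA=2(A-d)>0$. So the zero at $\alpha$ is simple.

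Fix $k\in[a,b)$ and put $y_k=t\xi(k)$.

- For $y<y_k$, the point $k$ is inside the band. By (6.3), $T(k)/|R(k)|$ decreases in $y$, and it tends to $0$ as $y\uparrow y_k$. So it is positive.
- For $y>y_k$, we have $k<\alpha$ and $\partial_y\operatorname{Re}\Phi(k)=-\Pi(k)<0$. Since $\operatorname{Re}\Phi(k)=0$ at $y_k$, it is negative.

This proves the claims in (III), and also gives $T\ge0$ on $[a,b]$ when $y=\xi(a)t$. In (II), formula (6.2) adds to that function the positive term $(\xi(a)t-y)(k^2-d)$. For $t=0$ it gives $T=-y(k^2-d)>0$. ∎

In each region $\Phi/\rho$ ranges over a compact family, so the estimates below are uniform. In (I) they are also locally uniform in $b$.

### 6.1 Opening lenses

Open a thin lens around $(\alpha,b)$ that avoids $\zeta=1$. Set
$$S=M\begin{pmatrix}1&0\\\mp W^{-1}&1\end{pmatrix}$$
in its upper and lower halves respectively. Define $S$ in the mirror lens by the $\sigma_1$ symmetry, and put $S=M$ elsewhere. The jumps of $S$ in the right half-plane are
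$$\begin{pmatrix}0&W\\-W^{-1}&0\end{pmatrix}\text{ on }(\alpha,b),\quad \begin{pmatrix}1&0\\W^{-1}&1\end{pmatrix}\text{ on the lips},\quad \begin{pmatrix}1&W\\0&1\end{pmatrix}\text{ on }(a,\alpha).\tag{6.4}$$
On both sides of the band, the normal derivative of $\operatorname{Re}\Phi$ is $T/|R|>0$. Hence $\operatorname{Re}\Phi/\rho$ has a positive lower bound on the lips, away from the endpoints.

### 6.2 The outer parametrix

Let
$$\vartheta(s)=\sum_{n\in\mathbb Z}i^ne^{ns-hn^2},\qquad E(\zeta)=\exp\int_\alpha^b\frac{(\omega(k)-\frac12)\,k\,dk}{k^2-\zeta^2}.$$
The function $\vartheta$ is $2\pi i$-periodic and satisfies $\vartheta(s+2h)=ie^{s+h}\vartheta(s)$. By Jacobi's triple product, its zeros lie on $\operatorname{Im}s\equiv\pi/2\pmod{2\pi}$. The same product gives, for real $s$,
$$D(s):=\operatorname{Im}\frac{\vartheta'(s)}{\vartheta(s)}=\frac12\sum_{n\in\mathbb Z}\operatorname{sech}\big(s-(2n+1)h\big)=\frac{\alpha+b}{4\langle k\rangle}\operatorname{dn}\Big(\frac{(\alpha+b)(s-h)}{2\langle k\rangle}\,\Big|\,\kappa\Big).\tag{6.5}$$
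Here $\langle k\rangle=\pi/(2K_1)$, and the elliptic parameter is $\kappa=4\alpha b/(\alpha+b)^2$. The last equality is the classical sech series for $\operatorname{dn}$, combined with Landen's transformation.

Put $s=\langle\ln W\rangle$ and
$$F^o=E\,e^{-\mathcal C[\ln W]}\,\frac{\vartheta(s-\ell)}{\vartheta(s)}.\tag{6.6}$$
Define $M^o$ by (6.1), with $F^o$ in place of $F$.

**Lemma 6.3.** $M^o$ is analytic off $\pm[\alpha,b]$, has the first jump in (6.4), and tends to $I$ at infinity. It has at most fourth-root singularities, and $\det M^o=1$. The matrix $M^oe^{-g\sigma_3}$ is uniformly bounded away from the endpoints.

*Proof.* Periodicity of $\vartheta$ removes the jump on $(-\alpha,\alpha)$. On $(\alpha,b)$ we have
$$E_-=ie^{-i\pi\omega}E_+,\qquad \vartheta(s+\ell_\pm)=ie^{s\mp i\pi\omega}\vartheta(s-\ell_\mp).$$
So $\tilde F(\zeta)=F^o(-\zeta)$ has boundary values $\tilde F_\pm=\pm WF^o_\mp$. These relations and their conjugates give the required jump.

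The function $E$ has exponent $-1/4$ at each endpoint, and the other factors in (6.6) are bounded there. Liouville's theorem then gives $\det M^o=1$.

Finally, $-\mathcal C[\ln W]-g=s\ell/(2h)+O(1)$. The function $e^{s\ell/2h}\vartheta(s-\ell)/\vartheta(s)$ is $2h$-periodic in the real variable $s$, hence bounded. ∎

### 6.3 The local parametrix

Take a small fixed disk about $k_0\in\{\alpha,b\}$ and put $\Phi_0=\int_{k_0}^\zeta\Phi'$. If $T(k_0)>0$, let $w=\Phi_0^2$. At the simple zero $\alpha$ in (III), let $w=(-\Phi_0)^{2/3}$. By Lemma 6.2, $w$ is a conformal coordinate that is negative on the band. We choose the lips to be rays in $w$.

In the disk, $SW^{\sigma_3/2}$ has the jumps (6.4) with $W=1$. These are the jumps of the order-zero Bessel model [4, Section 6] in the first case, and of the Airy model [6, Section 7] in the second. In each case the model provides an invertible matrix $\Psi$ with these jumps and at most logarithmic growth at $k_0$, such that
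$$\Psi=w^{-\sigma_3/4}\,U\big(I+O(\Phi_0^{-1})\big)e^{\Phi_0\sigma_3/2},\qquad \Phi_0\to\infty.$$
Here $U$ is constant and invertible.

Let $Y=M^oW^{\sigma_3/2}e^{-\Phi_0\sigma_3/2}$, and define
$$S^{k_0}=\big(YU^{-1}w^{\sigma_3/4}\big)\,\Psi\,W^{-\sigma_3/2}.$$
The bracket has no jump and at most a square-root singularity, so it is analytic. Thus $S(S^{k_0})^{-1}$ is analytic in the disk.

In each half-disk, $\Phi-\Phi_0$ is an imaginary constant. By Lemma 6.3, $Y$ and $Y^{-1}$ are therefore bounded on the boundary circle. On that circle,
$$S^{k_0}(M^o)^{-1}=Y\big(I+O(\rho^{-1})\big)Y^{-1}=I+O(\rho^{-1}).$$
The parametrices at $-k_0$ are defined by symmetry.

### 6.4 Small-norm Riemann–Hilbert problem

Let $Z=S(M^o)^{-1}$ outside the four disks, and use the local parametrices in place of $M^o$ inside them. The jumps of $Z$ are $I+O(\rho^{-1})$ on the circles. Outside the disks they are $I+O(e^{-\operatorname{Re}\Phi})$ on the lips and $I+O(e^{\operatorname{Re}\Phi})$ on $(a,\alpha)$. These, and their mirror images, are exponentially close to $I$ by Lemma 6.2.

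Small-norm theory gives $Z=I+O(\rho^{-1})$ on fixed disks about $\pm1$. There $\operatorname{Im}\ell$ is close to $0$ or $\pm\pi$, so $F^o\ne0$ and $F^{o*}/F^o$ is uniformly bounded. Consequently,
$$F=F^o\big(1+O(\rho^{-1})\big)\quad\text{near }\zeta=\pm1.\tag{6.7}$$

**Theorem 6.1.** Let
$$s_\pm=\big\langle\ln(2\pi|1\pm k|\,r)\big\rangle-\langle k\rangle(y-c_0t),\qquad X_\pm=\frac{(\alpha+b)(s_\pm-h)}{2\langle k\rangle}.$$
Uniformly in each of the regions (I)–(III),
$$u=\frac{c_0(\alpha+b)}4\big[\operatorname{dn}(X_+|\kappa)+\epsilon\operatorname{dn}(X_-|\kappa)\big]+O(\rho^{-1}),$$
$$x=y+2\,\mathcal C[\ln W_+](1)-2\ln E(1)+2\ln\Big|\frac{\vartheta(s_+)}{\vartheta(s_-)}\Big|+O(\rho^{-1}).$$
If $\epsilon=1$, then also $\theta=2\int_{s_-}^{s_+}D(s)\,ds+O(\rho^{-1})$.

For $t\ge0$ and $y\ge c(b)t$, both $u$ and $x-y$ are $O(e^{-a(y-c(b)t)})$.

If $b\le1/\sqrt2$, the formula for $u$ holds for the classical solution $u(x,t)$ evaluated at the explicit leading term of $x$.

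*Proof.* We have $\langle kc\rangle=-\ell'(1)=c_0\langle k\rangle$. Hence $s_\pm=\langle\ln W_\pm\rangle$. Also $\ell(1)=s_+-s_-$ if $\epsilon=1$, and $\ell(1)=s_+-s_-\pm i\pi$ if $\epsilon=-1$. For real $s$, $\vartheta(s\pm i\pi)=\overline{\vartheta(s)}$.

The function $F_+$ of Section 3 is $F$ with $W=W_+$. With $W=W_-$, the function $F_-$ is $F$ if $\epsilon=1$ and $F^*$ if $\epsilon=-1$. Insert (6.6) and (6.7) into (3.4), using Cauchy's estimate for the derivative. The factor $Ee^{-\mathcal C[\ln W]}$ is positive at real points near $\pm1$. We obtain
$$u+v=2\epsilon c_0\langle k\rangle D(s_-)+O(\rho^{-1}),\qquad u-v=2c_0\langle k\rangle D(s_+)+O(\rho^{-1}).$$
With (6.5), this gives $u$.

The relation $G=1/F_+(1)$ gives $x$, and gives $\theta$ modulo $4\pi$. For $\epsilon=1$, both $\theta$ and the stated integral lie in $(0,\pi)$. This follows from Lemma 4.1 and from $0<\ell(1)<h$, and it fixes the branch.

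For $t\ge0$ and $y\ge c(b)t$, the operators in (3.3) and their $t$-derivatives have trace norm $O(e^{-a(y-c(b)t)})$. This proves the decay. The last claim follows from the bound $|u_x|\le2$ in Theorem 4.1. ∎

**Corollary 6.1.** Let $b<1$.

(i) For every $t$, $\limsup_{y\to-\infty}\theta=\arcsin a+\arcsin b$. So if $a^2+b^2>1$, the gas is classical at no time.

(ii) Fix $a<1/\sqrt2$, and let $r$ be positive and analytic near $[a,1/\sqrt2]$. For $b$ slightly larger than $1/\sqrt2$, there is a time $t_*\in(0,\infty)$ such that the gas is classical on $[0,t_*)$. As $t\uparrow t_*$, $\sup_xm\to\infty$, while $u$ and $u_x$ stay bounded.

*Proof.* (i) By (6.5), the integral of $D$ over an interval of length $\ell(1)$ is largest when the interval is centred at $h$. The upper limit is therefore
$$2\operatorname{am}\Big(\frac{a+b}2\int_1^\infty\frac{d\zeta}R\,\Big|\,\kappa\Big).$$
Put $\varphi(\zeta)=\frac12\big(\arcsin\frac a\zeta+\arcsin\frac b\zeta\big)$. Then
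$$\varphi'=-\frac{\zeta\sin2\varphi}{2R},\qquad \sqrt{1-\kappa\sin^2\varphi}=\frac{\zeta\sin2\varphi}{a+b}.$$
This substitution shows that the amplitude equals $\varphi(1)$.

(ii) For $b$ near $1/\sqrt2$, we have $\arcsin a+\arcsin b<\pi/2$. By Theorem 6.1, $\theta$ is then below $\pi/2$ by a fixed margin for large $|y|$. This holds uniformly in such $b$ and locally uniformly in $t$.

On the remaining compact set, $\theta(y,0)<\pi/2$ when $b=1/\sqrt2$, by Lemma 4.1. By Theorem 3.1 this persists for nearby $b$. Theorem 4.1(ii) now gives a first time $t_*>0$ at which $\theta=\pi/2$, and this value is taken at a finite $y$. Lemma 4.1 bounds $u$ and $u_x$. ∎

## 7 Conclusions and discussions

For a positive gas, global regularity of (1.1) is decided by the largest wavenumber. Solitons of one sign never produce a larger angle $\theta$ than the tallest of them does alone. Each sign change and each breather adds an explicit angle to the optimal bound. In the spectral plane of [14], the globally classical positive gases lie on the unit circle within angle $\pi/4$ of the real axis. The gases on the imaginary axis are multivalued, and Theorem 6.1 describes them as curves.

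We have not treated the transition zones near $y/t=\xi(a)$ and $y/t=c(b)$. We have also left open the long-time problem for $\sqrt3/2<b<1$, where Lemma 6.1 does not apply. For general planar spectral domains, Theorem 3.1 gives the limit, but our regularity criterion covers only limits with finitely many breathers.

## References

[1] M. Bertola, T. Grava, G. Orsatti, Soliton shielding of the focusing nonlinear Schrödinger equation, Phys. Rev. Lett. 130 (2023) 127201.

[2] M. Bertola, A. Tovbis, Maximum amplitudes of finite-gap solutions for the focusing nonlinear Schrödinger equation, arXiv:1601.00875.

[3] V. S. Buyarov, E. A. Rakhmanov, Families of equilibrium measures in an external field on the real axis, Sb. Math. 190 (1999) 791–802.

[4] A. B. J. Kuijlaars, K. T.-R. McLaughlin, W. Van Assche, M. Vanlessen, The Riemann–Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$, Adv. Math. 188 (2004) 337–398.

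[5] D. Dai, H.-H. Sheng, Fredholm determinant solutions to the modified KP hierarchy and 2D Toda lattice: isospectral and non-isospectral reductions, arXiv:2609.37421.

[6] P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides, X. Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, Comm. Pure Appl. Math. 52 (1999) 1491–1552.

[7] P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems, Ann. Math. 137 (1993) 295–368.

[8] X. Geng, D. Yan, M. Jia, Large-space and large-time asymptotics of the Camassa–Holm soliton gas, J. Differential Equations (2025).

[9] M. Girotti, T. Grava, R. Jenkins, K. T.-R. McLaughlin, Rigorous asymptotics of a KdV soliton gas, Commun. Math. Phys. 384 (2021) 733–784.

[10] M. Girotti, T. Grava, R. Jenkins, K. T.-R. McLaughlin, A. Minakov, Soliton versus the gas: Fredholm determinants, analysis, and the rapid oscillations behind the kinetic equation, Comm. Pure Appl. Math. 76 (2023) 3233–3299.

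[11] E. Ya. Khruslov, Asymptotics of the solution of the Cauchy problem for the Korteweg–de Vries equation with initial data of step type, Math. USSR-Sb. 28 (1976) 229–248.

[12] Y. Matsuno, Smooth and singular multisoliton solutions of a modified Camassa–Holm equation with cubic nonlinearity and linear dispersion, J. Phys. A 47 (2014) 125203.

[13] A. Slunyaev, On the optimal focusing of solitons and breathers in long wave models, arXiv:1808.09766.

[14] W. Weng, Z. Yan, On the $N_\infty$-soliton asymptotics for the modified Camassa–Holm equation with linear dispersion and vanishing boundaries, arXiv:2501.03485.

[15] O. C. Wright, Sharp upper bound for amplitudes of finite-gap solutions of the modified Korteweg–de Vries equation, arXiv:2607.01348.

[16] D. Yan, X. Geng, M. Jia, Long-time asymptotics of a full Camassa–Holm soliton gas, arXiv:2606.10727.

[17] V. E. Zakharov, Kinetic equation for solitons, Sov. Phys. JETP 33 (1971) 538–541.

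[18] G. Zhang, W. Weng, Z. Yan, Rigorous analysis of large-space and long-time asymptotics for the short-pulse soliton gases, arXiv:2502.02261.
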